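\documentclass[10pt]{article}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}

\title{Hitting longest paths and cycles, one ear at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norin, Steiner, Thomass\'e and Wollan proved that the longest paths of a connected $n$-vertex graph can be hit by at most $\min\{\sqrt{8n},33\ell^{5/9}\}$ vertices, where $\ell$ is their length, and that the longest cycles of a $2$-connected $n$-vertex graph can be hit by at most $\sqrt{8n}$ vertices. We give one short argument for all three bounds, using no external result other than Menger's theorem. It proves more: $\sqrt{8\ell}$ vertices suffice for paths, and $\sqrt{8c}$ vertices suffice for cycles, where $c$ is the circumference. For paths, this also improves the recent bound $\ell^{1/2+o(1)}$ of Buci\'c, Christoph, Pokrovskiy and Steiner.
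\end{abstract}

\section{Introduction}

The longest paths of a connected graph intersect pairwise, and so do the longest cycles of a $2$-connected graph. How many vertices are needed to meet all of them? Write $\lpt(G)$ for the least size of a set of vertices meeting every longest path of $G$, and $\lct(G)$ for the corresponding number for longest cycles. Gallai~\cite{Gal} asked in 1966 whether $\lpt(G)=1$ whenever $G$ is connected. Walther~\cite{Wal} gave a counterexample, and Gr\"unbaum~\cite{Gru} found a connected graph that needs three vertices. To our knowledge it is still open whether $\lpt$ is bounded on connected graphs, or $\lct$ on $2$-connected graphs.

For such graphs of order $n$, the linear upper bounds of Rautenbach and Sereni~\cite{RS} were lowered to $O(n^{3/4})$ by Long, Milans and Munaro~\cite{LMM} and to $O(n^{2/3})$ by Kierstead and Ren~\cite{KR}. The main theorem of Norin, Steiner, Thomass\'e and Wollan~\cite[Theorem~1]{NSTW} states that
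\begin{equation}\label{eq:nstw}
\lpt(G)\le\min\{\sqrt{8n},\,33\,\ell^{5/9}\}
\qquad\text{and}\qquad
\lct(G)\le\sqrt{8n}
\end{equation}
for connected graphs with $n\ge2$ and for $2$-connected graphs, respectively. Here $\ell$ is the length of a longest path. Their proof studies a shortest cycle that meets all longest paths or cycles. When this cycle has no shortcut, they apply a theorem of Robertson and Seymour on societies. For the bound in $\ell$ they also need a path using many edges of a matching between two paths, which they obtain from Tutte's $2$-separator theorem and a theorem of Liu, Yu and Zhang on $3$-connected cubic graphs. Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS} strengthened this last step by means of sublinear expanders and reached $\lpt(G)\le\ell^{1/2+o(1)}$, an asymptotic version of the natural target $O(\sqrt{\ell})$.

We give an elementary proof of~\eqref{eq:nstw} in the following stronger form.

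\begin{theorem}\label{thm:main}
\noindent\begin{enumerate}[(i)]
\item If $G$ is a connected graph whose longest paths have length $\ell\ge1$, then $\lpt(G)\le\sqrt{8\ell}$.
\item If $G$ is a $2$-connected graph whose longest cycles have length $c$, then $\lct(G)\le\sqrt{8c}$.
\end{enumerate}
\end{theorem}

All of~\eqref{eq:nstw} follows at once, since $\ell\le n$, $c\le n$ and $\sqrt{8\ell}\le33\,\ell^{5/9}$.

One use of~\eqref{eq:nstw} in~\cite{NSTW} was to find cycles of length $\Omega(n^{9/14})$ in connected vertex-transitive graphs, as progress on the Hamiltonicity conjectures of Lov\'asz and Thomassen. This was raised to $n^{2/3-o(1)}$ in~\cite{BCPS}. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:vt}
A connected vertex-transitive graph of order $n\ge3$ has a cycle of length at least $\frac12n^{2/3}$.
\end{corollary}

Asymptotically better bounds are now known by other methods, namely $n^{1-o(1)}$ (see Li and Methuku~\cite{LM}) and $\Omega(n)$ by Ma and Zhao~\cite{MZ}. We include the corollary because its proof is so short.

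To prove Theorem~\ref{thm:main} we grow a connected set of vertices. At each step we contract the current set and add a longest cycle through it among those of length less than a threshold $t$. We stop just before the set meets every longest path. The greedy rule guarantees that the set can then be separated from a longest path that it misses by about $2\ell/t$ vertices. This separator and the fewer than $t$ vertices of the next step together meet all longest paths. The same argument applies to cycles.

Two ingredients are borrowed. Using a Menger separator between a cycle and a longest path as part of a hitting set is an idea from~\cite{LMM,KR,NSTW}, and our Lemma~\ref{lem:separate} adapts the rerouting argument of~\cite[Lemma~4]{NSTW}. Building a graph ear by ear is classical. What we add is the notion of a \emph{saturated} set, which takes over the role of the cycle in those papers, and the observation that such sets can always be enlarged in small steps (Lemma~\ref{lem:extend}).

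\paragraph*{Organization.} Section~\ref{sec:aux} defines saturated sets and states the lemmas we need. The last of these is proved in Section~\ref{sec:extend}. Section~\ref{sec:thm} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:vt}.

\paragraph*{Notation and Terminology.} Graphs are finite and simple, except for one multigraph in Section~\ref{sec:extend}. The length $|P|$ of a path or cycle $P$ is its number of edges, and $G[A]$ is the subgraph of $G$ induced by $A$. For disjoint sets $X,Y\subseteq V(G)$, an \emph{$X$-$Y$-path} runs from $X$ to $Y$ and has no internal vertex in $X\cup Y$. A set of vertices, which may intersect $X\cup Y$, \emph{separates} $X$ and $Y$ if it meets every $X$-$Y$-path. Menger's theorem~\cite[Theorem~3.3.1]{Die} says that the least size of such a set equals the largest number of vertex-disjoint $X$-$Y$-paths. An \emph{ear} of a set $A\subseteq V(G)$ is a path of length at least two whose two (distinct) endpoints lie in $A$ and whose internal vertices lie outside $A$.

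\section{Auxiliary statements}\label{sec:aux}

For completeness we first prove the folklore fact with which we began.

\begin{lemma}\label{lem:intersect}
Any two longest paths of a connected graph share a vertex, and so do any two longest cycles of a $2$-connected graph.
\end{lemma}

\begin{proof}
Suppose that $L_1,L_2$ are disjoint longest paths, and take a $V(L_1)$-$V(L_2)$-path $P$. Each $L_i$ is cut into two parts by an endpoint of $P$. The longer part of $L_1$, the path $P$ and the longer part of $L_2$ form a path longer than $L_1$, a contradiction.

If $L_1,L_2$ are disjoint longest cycles of a $2$-connected graph, then Menger's theorem gives two disjoint $V(L_1)$-$V(L_2)$-paths. Their endpoints cut each $L_i$ into two arcs. The two paths and the longer arc of each $L_i$ form a cycle longer than $L_1$, again a contradiction.
\end{proof}

Let $t\ge3$ be an integer. We call a non-empty set $A\subseteq V(G)$ \emph{$t$-saturated} if $G[A]$ is connected and, for every ear $R$ of $A$, there is a path $S$ in $G[A]$ with the same endpoints as $R$ such that
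\begin{equation}\label{eq:sat}
|S|\ge|R|\qquad\text{or}\qquad|S|+|R|\ge t.
\end{equation}
In words, each ear either is no longer than some route through $A$, or lies on a long cycle. A single vertex has no ears, so it forms a $t$-saturated set.

The definition is designed to keep paths from $A$ to a longest path or cycle from arriving close together.

\begin{lemma}\label{lem:separate}
Let $L$ be a longest path or a longest cycle of a graph $G$, and let $A$ be a $t$-saturated set disjoint from $V(L)$. Then some set of at most $2|L|/t+1$ vertices separates $A$ and $V(L)$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be disjoint $A$-$V(L)$-paths. By Menger's theorem it suffices to show that $(k-1)t\le2|L|$. Number the paths so that their endpoints $x_1,\dots,x_k$ on $L$ occur in this order. For $1\le i<k$, let $L_i$ be the segment of $L$ from $x_i$ to $x_{i+1}$ in this order. These segments are edge-disjoint, so it is enough to prove that $t\le2|L_i|$ for each $i$.

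The path $R:=P_i\cup L_i\cup P_{i+1}$ is an ear of $A$. Let $S$ be a path in $G[A]$ with the same endpoints that satisfies~\eqref{eq:sat}. Then $P_i\cup S\cup P_{i+1}$ is a path from $x_i$ to $x_{i+1}$ with no internal vertex on $L$, so it can replace $L_i$ in $L$. As $L$ is longest,
\[
|P_i|+|S|+|P_{i+1}|\le|L_i|.
\]
In particular $|S|\le|L_i|<|R|$. Hence the second alternative in~\eqref{eq:sat} holds, and
\[
t\le|S|+|R|=\bigl(|P_i|+|S|+|P_{i+1}|\bigr)+|L_i|\le2|L_i|.\qedhere
\]
\end{proof}

The remaining lemma provides a supply of saturated sets.

\begin{lemma}\label{lem:extend}
Let $G$ be a connected graph and let $A\ne V(G)$ be a $t$-saturated set. Then there is a $t$-saturated set $B\supsetneq A$ with $|B\setminus A|\le t-2$.
\end{lemma}

\section{Extending a saturated set}\label{sec:extend}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Form a multigraph $H$ from $G$ by contracting $A$ to a single vertex $z$, deleting loops, and doubling every edge at $z$. We count two parallel edges as a cycle of length $2$. Since $G$ is connected and $A\ne V(G)$, some cycle of length $2<t$ passes through $z$. Among all cycles of $H$ through $z$ of length less than $t$, let $C$ be a longest one, and put
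\[
B:=A\cup\bigl(V(C)\setminus\{z\}\bigr).
\]
Then $G[B]$ is connected and $1\le|B\setminus A|\le t-2$.

Let $R$ be an ear of $B$ with endpoints $a$ and $b$. We must find a path $S$ from $a$ to $b$ in $G[B]$ that satisfies~\eqref{eq:sat}. If $a,b\in A$, then $R$ is also an ear of $A$, and such a path exists already in $G[A]$.

Otherwise $a$ and $b$ remain distinct in $H$. Thus $R$ may be viewed as a path of the same length in $H$ that meets $C$ exactly in its two endpoints. These endpoints cut $C$ into two arcs $C_1$ and $C_2$, which we label so that $z\in V(C_2)$. (If $z$ is one of the endpoints, either labelling will do.) Each arc $C_j$ yields a path $S_j$ from $a$ to $b$ in $G[B]$ with $|S_j|\ge|C_j|$: if $z$ lies on $C_j$, replace it by a suitable, possibly trivial, path in the connected graph $G[A]$.

If $|C_1|\ge|R|$, take $S:=S_1$. If $|C_1|<|R|$, then $C_2\cup R$ is a cycle of $H$ through $z$ that is longer than $C$. By the choice of $C$ it has length at least $t$. So $|S_2|+|R|\ge|C_2|+|R|\ge t$, and we take $S:=S_2$.
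\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:vt}}\label{sec:thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat both parts together. Let $\mathcal L$ be the family of longest paths in~(i) and of longest cycles in~(ii), and let $m$ be their common length. Call a set of vertices a \emph{transversal} if it meets every member of $\mathcal L$. By Lemma~\ref{lem:intersect}, the vertex set of any member is a transversal. This settles the case $m\in\{1,2\}$, in which $m+1\le\sqrt{8m}$. So let $m\ge3$ and put $t:=\lceil\sqrt{2m}\,\rceil\ge3$.

We may assume that no single vertex is a transversal. Then there are $t$-saturated sets that are not transversals. Let $A$ be an inclusion-maximal one, and choose $L\in\mathcal L$ disjoint from $A$. Lemma~\ref{lem:separate} gives a set $K$ of at most $2m/t+1$ vertices that separates $A$ and $V(L)$. Lemma~\ref{lem:extend} gives a $t$-saturated set $B\supsetneq A$ with $|B\setminus A|\le t-2$. By the maximality of $A$, the set $B$ is a transversal.

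Now $K\cup(B\setminus A)$ is a transversal as well. Indeed, a member of $\mathcal L$ that avoids $B\setminus A$ must meet $A$. It also meets $L$, by Lemma~\ref{lem:intersect}. It therefore contains an $A$-$V(L)$-path, and hence a vertex of $K$. Finally,
\[
|K\cup(B\setminus A)|\le\frac{2m}{t}+(t-1)\le\sqrt{2m}+\sqrt{2m}=\sqrt{8m}.\qedhere
\]
\end{proof}

The corollary follows by a known averaging argument (see~\cite[Proposition~5.1]{GLSTY}).

\begin{proof}[Proof of Corollary~\ref{cor:vt}]
Let $G$ be connected and vertex-transitive of order $n\ge3$. A leaf of a spanning tree is not a cut vertex of $G$, so by symmetry no vertex is, and $G$ is $2$-connected. Let $C$ be a longest cycle and $c$ its length. By Theorem~\ref{thm:main}(ii), some set $X$ of at most $\sqrt{8c}$ vertices meets all longest cycles. The image of $C$ under a uniformly random automorphism always meets $X$, and it contains any given vertex with probability $c/n$. Taking expectations gives $1\le|X|\,c/n\le\sqrt8\,c^{3/2}/n$, that is, $c\ge\frac12n^{2/3}$.
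\end{proof}

\begin{thebibliography}{99}

\bibitem{BCPS} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner. Towards the Lov\'asz conjecture via sublinear expanders. arXiv:2606.09742, 2026.

\bibitem{Die} R.~Diestel. \emph{Graph Theory}. 5th edition, Springer, 2017.

\bibitem{Gal} T.~Gallai. Problem 4. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, page 362. Academic Press, 1968.

\bibitem{GLSTY} C.~Groenland, S.~Longbrake, R.~Steiner, J.~Turcotte and L.~Yepremyan. Longest cycles in vertex-transitive and highly connected graphs. \emph{Bull. Lond. Math. Soc.} 57 (2025), 2975--2990.

\bibitem{Gru} B.~Gr\"unbaum. Vertices missed by longest paths or circuits. \emph{J. Combin. Theory Ser. A} 17 (1974), 31--38.

\bibitem{KR} H.~A.~Kierstead and E.~Ren. Improved upper bounds on longest-path and maximal subdivision transversals. arXiv:2305.05045, 2023.

\bibitem{LM} B.~Li and A.~Methuku. A nearly linear bound for the Lov\'asz conjecture. arXiv:2609.38135, 2026.

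\bibitem{LMM} J.~A.~Long~Jr., K.~G.~Milans and A.~Munaro. Sublinear longest path transversals. \emph{SIAM J. Discrete Math.} 35 (2021), 1673--1677.

\bibitem{MZ} J.~Ma and Z.~Zhao. Linear circumference in vertex-transitive graphs. arXiv:2610.02053, 2026.

\bibitem{NSTW} S.~Norin, R.~Steiner, S.~Thomass\'e and P.~Wollan. Small hitting sets for longest paths and cycles. arXiv:2505.08634, 2025.

\bibitem{RS} D.~Rautenbach and J.-S.~Sereni. Transversals of longest paths and cycles. \emph{SIAM J. Discrete Math.} 28 (2014), 335--341.

\bibitem{Wal} H.~Walther. \"Uber die Nichtexistenz eines Knotenpunktes, durch den alle l\"angsten Wege eines Graphen gehen. \emph{J. Combin. Theory} 6 (1969), 1--6.

\end{thebibliography}
\end{document}
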